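\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\eps{\varepsilon}

\newcommand{\indrad}{{\rm ind}_{\rm rad}}
\newcommand{\indhom}{{\rm ind}_{\rm hom}}
\newcommand{\rindrad}{{\rm rind}_{\rm rad}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

\title{On the characters of equivariant indices of 1-forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A holomorphic 1-form on $(\C^n,0)$ which has an isolated zero and is invariant under a finite
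group $G$ has two indices in the representation ring of $G$: the equivariant homological index
and the reduced equivariant radial index. Gusein-Zade and Mamedova proved that they are equal.
We give a short elementary proof of their theorem. The character of the homological index is
computed by replacing coefficients of the 1-form, one at a time, by coordinates. The effect of
a replacement is read off from a short exact sequence.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 1. Introduction.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The index of an isolated zero of a holomorphic 1-form on $\C^n$ can be computed topologically,
as a degree, or algebraically, as the dimension of a local algebra. On singular varieties the two
descriptions lead to different invariants: the radial index \cite{EG-Dedicata} and the homological
index \cite{EGS}; see the survey \cite{EG-Survey}.

If the 1-form is invariant under a finite group $G$, both invariants can be refined. W.~Ebeling and
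S.M.~Gusein-Zade \cite{EG-EuJM} defined an equivariant radial index in the Burnside ring $A(G)$.
S.M.~Gusein-Zade and F.I.~Mamedova \cite{GZM} defined an equivariant homological index in the
representation ring $R(G)$ and proved that, on a smooth germ, it is the image of the radial one.
Their equivariant Milnor number of an isolated singularity rests on this theorem. For the
differential of a function, the theorem amounts to an earlier result of C.T.C.~Wall \cite{Wall}.

The difficulty is that an invariant 1-form need not have an invariant deformation with
non-degenerate zeros. The proof in \cite{GZM}, the only published one for arbitrary 1-forms that we
know of, overcomes it by a double induction on the dimension and on the order of the group.
It needs four auxiliary statements for each of the two indices: an equivariant law of conservation
of number, a computation in dimension one, a Sebastiani--Thom formula, and a way to split off
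non-degenerate variables.

Here we compute the characters of the two indices directly, without any of these statements.
The value of the radial character at $g\in G$ is determined by the restriction of the 1-form to the
fixed subspace of $g$. This is immediate from the definition and is known from \cite{EG-EuJM}
(Section~3). To treat the homological character, we replace the coefficients of the 1-form in the
directions normal to the fixed subspace by equations of this subspace. Each replacement multiplies
the trace on the local algebra by $-\lambda$, where $\lambda$ is the corresponding eigenvalue of $g$,
and on the last algebra $g$ acts trivially (Sections~4 and~5). The proof relies on two classical
facts, stated as (A) and (B) in Section~2. Neither of them involves a group action.

The tools have well-known sources. Characters are used in \cite{GZM} to pass to cyclic groups.
The exact sequence in Section~4 is the usual one behind the additivity of intersection numbers:
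\cite[Chapter~3]{Fulton}. Changing a system of parameters one element at a time is an old device
of local algebra, cf.~\cite{NR}. Ratios of factors of the form $1-\lambda$ are familiar from
fixed point formulae for coherent sheaves, see \cite{BFQ}, although no such formula is used below.

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 2. The two equivariant indices.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The definitions are those of \cite{EG-EuJM,GZM}. Let a finite group $G$ act linearly on $\R^N$, and let
$(X,0)\subset(\R^N,0)$ be an invariant real analytic germ. Take an invariant Whitney stratification
of $X$ with the isotropy group $G_x$ constant along each stratum. A point is {\em singular} for a
real 1-form if the restriction of the form to the stratum through this point vanishes there.
A 1-form is {\em radial} at the origin if, along each non-constant analytic arc starting there,
it is positive on the velocity vector for small positive values of the parameter.

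Let $\theta$ be a continuous invariant real 1-form with no singular points on $X\setminus\{0\}$ in a
small closed ball $B_\eps$. One modifies $\theta$, away from $\partial B_\eps$, to an invariant 1-form
$\widetilde\theta$ which is radial on $X$ at the origin and has finitely many other singular points
in $X\cap B_\eps$. Near each of them, in suitable analytic coordinates on $\R^N$, the form
$\widetilde\theta$ has to be the direct sum of a 1-form on the stratum and of a radial 1-form in the
transversal variables. The {\em multiplicity} $m_p$ of a singular point $p$ is the usual index at $p$
of the restriction of $\widetilde\theta$ to the stratum ($m_p=1$ if the stratum is a point).

\begin{definition}
The {\em equivariant radial index} $\indrad^G(\theta;X,0)\in A(G)$ is the class of the $G$-set of
singular points $p$ of $\widetilde\theta$ in $X\cap B_\eps$, counted with the multiplicities $m_p$.
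\end{definition}

This class does not depend on the choices made: \cite{EG-EuJM}. For the trivial group it is the
integer $\indrad(\theta;X,0)=\sum_p m_p$.

From now on $G$ acts holomorphically on $(\C^n,0)$; as usual, we take coordinates in which the action
is linear. Write $\O=\O_{\C^n,0}$ and $\Omega^i=\Omega^i_{\C^n,0}$. Let
$\omega=\sum_{i=1}^n f_i\,dz_i$ be a $G$-invariant holomorphic 1-form without zeros in a punctured
neighbourhood of the origin. We stratify $\C^n$ by the isotropy groups. The covector $\omega_x$ is
$G_x$-invariant, so it is zero as soon as it vanishes on the fixed subspace of $G_x$. Hence $\re\omega$
has no singular points in the punctured neighbourhood. Let $r_G:A(G)\to R(G)$ be the homomorphism
which takes a finite $G$-set to its permutation representation.

\begin{definition}
The {\em reduced equivariant radial index} and the {\em equivariant homological index} of $\omega$ are
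the following elements of $R(G)$:
\begin{eqnarray*}
\rindrad^G(\omega;\C^n,0)&=&(-1)^n\,r_G\left(\indrad^G(\re\omega;\C^n,0)\right),\\
\indhom^G(\omega;\C^n,0)&=&\sum_{i=0}^n(-1)^{n-i}\,[H^i(\Omega^\bullet,\wedge\omega)]\,.
\end{eqnarray*}
\end{definition}

Germs $u_1,\ldots,u_n\in\O$ form a {\em system of parameters} if the origin is an isolated point of
their common zero set. The algebra $\O/\langle u_1,\ldots,u_n\rangle$ is then finite-dimensional.
The two classical facts that we need are the following.

\begin{itemize}
\item[(A)] The ring $\O$ is Cohen--Macaulay: a system of parameters, taken in any order, is a regular
sequence \cite[Theorems 17.4, 17.8]{Matsumura}. In particular, none of its members is a zero divisor
modulo the others.

\item[(B)] On a non-singular germ the (non-equivariant) radial index is the usual index
\cite{EG-Dedicata}, and the local degree of a holomorphic map $h=(h_1,\ldots,h_k)$ from $\C^k$ to $\C^k$ is
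the dimension of its local algebra \cite[Section~5]{AGV}. The coefficients of the real part of
$\eta=\sum h_j\,dz_j$ form the conjugate map $\overline h$. Thus, for a holomorphic 1-form $\eta$
without zeros in a punctured neighbourhood of the origin in a $k$-dimensional complex subspace
$L\subset\C^n$,
$$
\indrad(\re\eta;L,0)=(-1)^k\dim_\C\O_{L,0}/\langle h_1,\ldots,h_k\rangle\,.
$$
(For $k=0$ both sides are equal to $1$.)
\end{itemize}

The complex $(\Omega^\bullet,\wedge\omega)$ is the Koszul complex of $f_1,\ldots,f_n$. By (A) it has no
cohomology in degrees less than $n$ (see \cite[Theorem 16.5]{Matsumura}; if $\omega(0)\ne0$, it is
exact). Therefore $\indhom^G(\omega;\C^n,0)$ is the class of the $G$-module
\begin{equation}\label{top}
\Omega_\omega=\Omega^n/\omega\wedge\Omega^{n-1}
=\left(\O/\langle f_1,\ldots,f_n\rangle\right)dz_1\wedge\ldots\wedge dz_n\,.
\end{equation}

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
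{\bf 3. The character of the radial index.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix an element $g\in G$. Let $L\subset\C^n$ be its fixed subspace and let $k=\dim L$. We say that a
germ $u\in\O$ is an {\em eigenfunction of weight} $\alpha$ if $g^*u=\alpha u$, where $g^*u=u\circ g$.
An eigenfunction of weight $\alpha\neq1$ vanishes on $L$. Choose linear coordinates $z_1,\ldots,z_n$
which are eigenfunctions of weights $\lambda_1,\ldots,\lambda_n$, with $\lambda_i=1$ for $i\le k$ and
$\lambda_i\ne1$ for $i>k$.

Since $g^*\omega=\omega$, the coefficient $f_i$ is an eigenfunction of weight $\lambda_i^{-1}$. In
particular, $f_{k+1},\ldots,f_n$ vanish on $L$. Therefore $\omega_{|L}=\sum_{i\le k}f_{i|L}\,dz_i$ has no
zeros in a punctured neighbourhood of the origin in $L$, and the number
$$
\mu_g=\dim_\C\O_{L,0}/\langle f_{1|L},\ldots,f_{k|L}\rangle
$$
is finite ($\mu_g=1$ if $k=0$).

\begin{proposition}\label{radial} {\rm (cf.~\cite{EG-EuJM})}
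The character of $\rindrad^G(\omega;\C^n,0)$ takes the value $(-1)^{n-k}\mu_g$ at $g$.
\end{proposition}

\begin{proof}
Let $\widetilde\theta$ be a modification of $\theta=\re\omega$ as in Section~2. The trace of $g$ in a
permutation representation is the number of its fixed points, so the value in question is
$(-1)^n\sum_{p\in L}m_p$. The subspace $L=\{x: g\in G_x\}$ is a union of strata. Hence the same
1-form $\widetilde\theta$, with the same multiplicities, computes the non-equivariant radial index
of $\theta$ on $L$. By (B), $\sum_{p\in L}m_p=\indrad(\theta;L,0)=(-1)^k\mu_g$.
\end{proof}

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 4. Exchange of one parameter.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For a system of parameters $u_1,\ldots,u_n$ consisting of eigenfunctions, let $T(u_1,\ldots,u_n)$ be the
trace of $g^*$ on $\O/\langle u_1,\ldots,u_n\rangle$.

\begin{proposition}\label{exchange}
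Let $u=(u_1,\ldots,u_{n-1})$ be a collection of eigenfunctions, and let $a$ and $b$ be eigenfunctions of
weights $\alpha$ and $\beta$ such that $(u,a)$ and $(u,b)$ are systems of parameters. Then
$$
(1-\alpha)\,T(u,b)=(1-\beta)\,T(u,a)\,.
$$
\end{proposition}

\begin{proof}
By (A), $a$ is not a zero divisor in $S=\O/\langle u_1,\ldots,u_{n-1}\rangle$. So the sequence of
finite-dimensional spaces
$$
0\longrightarrow S/bS\stackrel{\cdot a}{\longrightarrow}S/abS\longrightarrow S/aS\longrightarrow0
$$
is exact. Since $g^*(as)=\alpha\, a\,g^*s$, it gives $T(u,ab)=T(u,a)+\alpha\,T(u,b)$. By symmetry,
$T(u,ab)=T(u,b)+\beta\,T(u,a)$. It remains to equate the two expressions.
\end{proof}

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 5. The character of the homological index and the equality of the indices.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We would like to exchange $f_i$ for $z_i$ for each $i>k$. This may destroy the property of being a
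system of parameters, and so we correct $z_i$ by a term of higher order.

\begin{proposition}\label{homological}
One has $\tr(g^*|\Omega_\omega)=(-1)^{n-k}\mu_g$.
\end{proposition}

\begin{proof}
If $\omega(0)\ne0$, then one of $f_1,\ldots,f_k$ is invertible and both sides are zero. So we may assume
that $f_1,\ldots,f_n$ is a system of parameters. Take an integer $q\ge2$ with $g^{q+1}=1$ and, for
$i>k$, put
$$
w_i=z_i+c_if_i^{\,q},\qquad c_i\in\C\,.
$$
Since $\lambda_i^{-q}=\lambda_i$, this is an eigenfunction of weight $\lambda_i$.

We replace $f_i$ by $w_i$ for $i=k+1,\ldots,n$ in turn, choosing $c_i$ so as to keep a system of
parameters. Such a choice exists. Indeed, the $n-1$ members of the current system other than $f_i$
define a germ of a curve, and $f_i$ does not vanish identically on any of its finitely many branches.
Hence, on a given branch, $w_i$ vanishes identically for at most one value of $c_i$. Any $c_i$ different
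from all these values will do.

By Proposition~\ref{exchange}, the replacement of $f_i$ by $w_i$ multiplies $T$ by
$$
\frac{1-\lambda_i}{1-\lambda_i^{-1}}=-\lambda_i\,.
$$
The operator $g^*$ multiplies $dz_1\wedge\ldots\wedge dz_n$ by $\lambda_{k+1}\cdots\lambda_n$. In view of
(\ref{top}), we get
\begin{eqnarray*}
T(f_1,\ldots,f_k,w_{k+1},\ldots,w_n)&=&(-1)^{n-k}\lambda_{k+1}\cdots\lambda_n\,T(f_1,\ldots,f_n)\\
&=&(-1)^{n-k}\,\tr(g^*|\Omega_\omega)\,.
\end{eqnarray*}

The germs $w_{k+1},\ldots,w_n$ vanish on $L$. Their linear parts are $z_{k+1},\ldots,z_n$, because
$q\ge2$. Thus they generate the ideal of $L$, and
$$
\O/\langle f_1,\ldots,f_k,w_{k+1},\ldots,w_n\rangle=\O_{L,0}/\langle f_{1|L},\ldots,f_{k|L}\rangle\,.
$$
On this algebra $g^*$ is the identity, so $T(f_1,\ldots,f_k,w_{k+1},\ldots,w_n)=\mu_g$.
\end{proof}

\begin{theorem}\label{main} {\rm (Gusein-Zade and Mamedova \cite{GZM})}
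Let a finite group $G$ act on $(\C^n,0)$ and let $\omega$ be a $G$-invariant holomorphic 1-form without
zeros in a punctured neighbourhood of the origin. Then
$$
\rindrad^G(\omega;\C^n,0)=\indhom^G(\omega;\C^n,0)\in R(G)\,.
$$
\end{theorem}

\begin{proof}
An element $g\in G$ acts on $\Omega_\omega$ by $(g^{-1})^*$, and $g^{-1}$ has the same fixed subspace as
$g$. By Proposition~\ref{radial} for $g$ and Proposition~\ref{homological} for $g^{-1}$, the characters of
both indices are equal to $(-1)^{n-k}\mu_g$ at $g$. Elements of $R(G)$ with the same character are equal.
\end{proof}

\begin{example}
Let $g$ act on $\C^2$ as the multiplication by $\lambda=\exp(2\pi i/3)$ and let
$\omega=z_2^2\,dz_1+z_1^2\,dz_2$. For this action every invariant holomorphic 1-form has a degenerate
zero at the origin. One cannot replace $f_1$ by $z_1$, since $(z_1,z_1^2)$ is not a system of parameters.
With $q=2$, $c_1=1$, $c_2=0$ the proof passes through the systems
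$$
(z_2^2,\ z_1^2),\qquad (z_1+z_2^4,\ z_1^2),\qquad (z_1+z_2^4,\ z_2)\,.
$$
The traces are $(1+\lambda)^2=\lambda$, then $1+\lambda+\ldots+\lambda^7=-\lambda^2$, and finally $1$.
\end{example}

\medskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 6. The equivariant Milnor number of a function.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $f:(\C^n,0)\to(\C,0)$ be a $G$-invariant germ with an isolated critical point and let $M_f$ be its
Milnor fibre. By \cite{EG-EuJM}, $\indrad^G(\re df;\C^n,0)=1-\chi^G(M_f)$, where $\chi^G(M_f)\in A(G)$ is the
equivariant Euler characteristic, whose image in $R(G)$ is $\sum_i(-1)^i[H^i(M_f;\C)]$. The reduced
cohomology of $M_f$ is concentrated in degree $n-1$. Therefore Theorem~\ref{main} for $\omega=df$ gives an
isomorphism of $G$-modules
$$
\widetilde H^{n-1}(M_f;\C)\cong\Omega^n/df\wedge\Omega^{n-1}\,,
$$
which is the theorem of Wall \cite{Wall}.

\end{document}
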